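# Painlevé VI for the Jacobi weight with a jump, directly from Jacobi's differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhang proved that the logarithmic derivative of the Hankel determinant of a Jacobi weight with a jump satisfies the σ-form of Painlevé VI. We give a short proof that uses only Jacobi's differential equation and the Christoffel–Darboux formula. The logarithmic derivative is the Wronskian of two solutions of one Sturm–Liouville equation, taken at two eigenvalues. The σ-form follows from the energy integral of this pair.

## 1. The theorem

Let $n\ge1$ and $\alpha,\beta>0$. Let $A\ge0$ and $A+B\ge0$, not both zero. With $\theta$ the Heaviside function and $0<t<1$, put

$$
w_0(x)=x^\alpha(1-x)^\beta,\qquad
\langle u,v\rangle_t=\int_0^1u(x)v(x)\,w_0(x)\bigl(A+B\theta(x-t)\bigr)\,dx .
$$

This is an inner product on real polynomials, so the Hankel determinant

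$$
D(t)=\det\bigl(\langle x^j,x^k\rangle_t\bigr)_{j,k=0}^{n-1}
$$

is positive. Write $N=2n+\alpha+\beta$ and define

$$
H=t(t-1)\frac{D'}{D},\qquad \sigma=H+d_1t+d_2,
$$

$$
d_1=-n(n+\alpha+\beta)-\frac{(\alpha+\beta)^2}{4}=-\frac{N^2}{4},
$$

$$
d_2=\frac{2n(n+\alpha+\beta)+\beta(\alpha+\beta)}{4}=\frac{N^2+\beta^2-\alpha^2}{8}.
$$

**Theorem** (Chen–Zhang [4, Theorem 1]). *On $(0,1)$,*

$$
\sigma'\{t(t-1)\sigma''\}^2+\{2\sigma'(t\sigma'-\sigma)-\sigma'^2-\nu_1\nu_2\nu_3\nu_4\}^2=\prod_{i=1}^4(\sigma'+\nu_i^2), \tag{1}
$$

*where*

$$
\nu_1=\frac{\alpha+\beta}{2},\qquad \nu_2=\frac{\beta-\alpha}{2},\qquad \nu_3=\nu_4=\frac N2 .
$$

*If $A+B>0$, then $\sigma(0)=d_2$ and $\sigma'(0)=d_1$.*

Values at $0$ are limits from the right. In [4] the initial conditions are stated without the proviso $A+B>0$. The proviso is necessary: Section 4 gives the different values taken when $A+B=0$.

## 2. Earlier proofs, and what is new

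For $A=0$ and $B=1$, the ratio $D(t)/D(0)$ is a gap probability of the Jacobi unitary ensemble. Tracy and Widom [14] derived a third-order equation for it. The known routes to the second-order equation include the following.

- Haine and Semengue [9] found another third-order equation from Virasoro constraints and eliminated the third derivative between the two. Adler and van Moerbeke [1] used Virasoro constraints and the KP equation.
- Witte, Forrester and Cosgrove [15] worked from the Tracy–Widom system of differential equations.
- Borodin and Deift [3] obtained the σ-form for a general jump from a Riemann–Hilbert problem and the Schlesinger equations.
- Forrester and Witte [7] used Okamoto's τ-function theory. They also allow a factor $|x-t|^\gamma$ in the weight.
- Chen and Zhang [4] used ladder operators. Min and Chen [11] extended that proof to include $|x-t|^\gamma$.
- Lisovyy [10, §5] gave the simplest earlier derivation I know, in the more general setting of the hypergeometric kernel. He quotes from [14] a nonlinear system for five functions, exhibits two first integrals, and eliminates.

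**What is new here is the proof.** It replaces the Tracy–Widom system, or the ladder relations, by one scalar second-order equation whose potential is explicit in $H$ and $H'$. This equation is derived from scratch in Step 1 below. Since it involves no other unknown coefficients, a single term-by-term integration finishes the argument. To my knowledge, (1) has not been derived this way before.

The table compares the three elementary proofs.

| Proof | What must be established first | Unknowns in the final system, besides $H$ | How the system is reduced |
|---|---|---|---|
| Chen–Zhang | Ladder operators with a jump, three compatibility conditions, Toda equations | Six, at several values of $n$ | Thirteen residue identities, then elimination |
| Lisovyy | Fredholm representation, a first-order system for the kernel, the Tracy–Widom resolvent equations | Five | Two first integrals, then elimination |
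| This paper | Jacobi's equation, Christoffel–Darboux | Two | One integration |

The ingredients have their own history. Step 1 is a finite-rank Gelfand–Levitan transformation, also called double commutation; see Gesztesy and Teschl [8]. Dyson [6] applied inverse spectral theory to gap probabilities, and Blower [2] connected Hankel determinants with a Gelfand–Levitan equation through the Schlesinger system.

Up to constant factors, our $f,g$ are the functions $q,p$ of [14]; see Rumanov [12] for their interpretation through orthogonal polynomials. Counterparts of (2), (10) and (11) below, and the device of squaring $H''$, appear in [10]. We use no result from any of these papers.

## 3. Proof when $A+B>0$

Put

$$
m=t(1-t),\qquad X=tH'-H,\qquad Y=(t-1)H'-H .
$$

Steps 1–3 prove the initial conditions and the equation

$$
(mH'')^2=(N^2-4H')XY+H'(\beta^2X-\alpha^2Y). \tag{2}
$$

Step 4 rewrites (2) as (1). We need two textbook facts.

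**Jacobi's equation** [13, Theorem 4.2.1]. The monic orthogonal polynomials $J_j$ for $w_0$ on $[0,1]$ satisfy

$$
mJ_j''+\bigl(\alpha+1-(\alpha+\beta+2)t\bigr)J_j'+j(j+\alpha+\beta+1)J_j=0 .
$$

In terms of $\phi_j=\sqrt{w_0}\,J_j$, this reads

$$
(m\phi_j')'=(V-\lambda_j)\phi_j, \tag{3}
$$

where

$$
V=\frac{\alpha^2}{4t}+\frac{\beta^2}{4(1-t)},\qquad
\lambda_j=\Bigl(j+\frac{\alpha+\beta}2\Bigr)\Bigl(j+1+\frac{\alpha+\beta}2\Bigr).
$$

In particular, $\lambda_n=N^2/4+N/2$ and $\lambda_{n-1}=N^2/4-N/2$. Since $\alpha>0$, both $\phi_j$ and $m\phi_j'$ tend to $0$ as $t\to0$.

**The Christoffel–Darboux formula** [13, §3.2]. If $P_k$ are the monic orthogonal polynomials of a positive measure, with squared norms $h_k$, then

$$
\sum_{k<n}\frac{P_k(x)^2}{h_k}=\frac{P_n'(x)P_{n-1}(x)-P_n(x)P_{n-1}'(x)}{h_{n-1}}. \tag{4}
$$

### Step 1. A Sturm–Liouville equation

Let $M(t)$ be the Gram matrix $(\langle J_j,J_k\rangle_t)_{j,k=0}^{n}$ with its last column replaced by $(0,\dots,0,1)^T$. Set

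$$
\phi=(\phi_0,\dots,\phi_n)^T,\qquad
\chi=B(\phi_0,\dots,\phi_{n-1},0)^T,\qquad
\Lambda=\operatorname{diag}(\lambda_0,\dots,\lambda_n).
$$

Because the $J_j$ are monic and orthogonal for $w_0$, we have

$$
\det M=D,\qquad M'=-\phi\chi^T,\qquad M(0)\text{ is diagonal and invertible}. \tag{5}
$$

Green's identity takes the form

$$
\Lambda M-M\Lambda=m(\phi'\chi^T-\phi\chi'^T). \tag{6}
$$

Indeed, both sides vanish at $t=0$, and by (3) and (5) both have derivative $\phi\chi^T\Lambda-\Lambda\phi\chi^T$.

Define the vector $\psi=M^{-1}\phi$ and the scalar $R=\chi^T\psi$. Then $D'/D=\operatorname{tr}(M^{-1}M')=-R$, so $H=mR$. Differentiating $M\psi=\phi$ gives

$$
M\psi'=\phi'+R\phi. \tag{7}
$$

Multiply (7) by $m$ and differentiate again. Separately, apply (6) to $\psi$. The results are

$$
\begin{aligned}
M(m\psi')'&=(V-\Lambda)\phi+H'\phi+H\phi'+m(\chi^T\psi')\phi,\\
M\Lambda\psi&=\Lambda\phi-H\phi'+m(\chi'^T\psi)\phi .
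\end{aligned}
$$

The right sides add up to $(V+H'+mR')\phi$. Hence

$$
(m\psi')'+\Lambda\psi=(V+H'+mR')\psi .
$$

We keep only the last two components. The functions $f=\psi_n$ and $g=B\psi_{n-1}$ satisfy

$$
(mf')'=\Bigl(U-\frac N2\Bigr)f,\qquad (mg')'=\Bigl(U+\frac N2\Bigr)g, \tag{8}
$$

where $U=V-N^2/4+H'+mR'$. Since $R=H/m$,

$$
4mU=\alpha^2(1-t)+\beta^2t-N^2m+4(2mH'-m'H). \tag{9}
$$

### Step 2. The Wronskian is $H$

We claim that

$$
H=m(f'g-fg'). \tag{10}
$$

Fix $t$, and let $P_k,h_k$ refer to $\langle\cdot,\cdot\rangle_t$. Define polynomials $p_0,\dots,p_n$ in $x$ by

$$
p(x)=M(t)^{-1}\bigl(J_0(x),\dots,J_n(x)\bigr)^T .
$$

By the form of $M$, the polynomials $p_0,\dots,p_{n-1}$ are the basis dual to $J_0,\dots,J_{n-1}$ in the space of polynomials of degree less than $n$. Also $p_n=J_n-\sum_{k<n}\langle J_n,J_k\rangle_t\,p_k$, which is monic and orthogonal to that space. Therefore

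$$
p_n=P_n,\qquad p_{n-1}=\frac{P_{n-1}}{h_{n-1}},\qquad
\sum_{k<n}J_kp_k=\sum_{k<n}\frac{P_k^2}{h_k}.
$$

The last equality holds because the sum is the same for every pair of dual bases.

Now $\psi(t)=\sqrt{w_0(t)}\,p(t)$. By (7), $\psi'(t)$ equals $\sqrt{w_0(t)}\,(\partial_xp)(t)$ plus a scalar multiple of $\psi(t)$, and that multiple cancels in the Wronskian. So (4) gives

$$
f'g-fg'=Bw_0(t)\sum_{k<n}J_k(t)p_k(t)=\chi^T\psi=R,
$$

which proves (10).

### Step 3. The energy integral

Differentiating (10) and using (8), we get

$$
H'=-Nfg. \tag{11}
$$

Put $E=4N(mf')(mg')$. Since $(f'g+fg')^2=(f'g-fg')^2+4fg\,f'g'$, equations (10) and (11) give

$$
(mH'')^2=N^2H^2-H'E. \tag{12}
$$

It remains to find $E$. By (8)–(11),

$$
\begin{aligned}
E'&=4NmU\,(fg)'+2N^2m(f'g-fg')\\
&=-4mU\,H''+2N^2H\\
&=\alpha^2(t-1)H''-\beta^2tH''+N^2(mH''+2H)-4(2mH'-m'H)H''.
\end{aligned}
$$

Each of these four terms is a derivative. With $Z=mH'-m'H$,

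$$
Y'=(t-1)H'',\quad X'=tH'',\quad Z'=mH''+2H,\quad (XY)'=-(2mH'-m'H)H''.
$$

Thus, for some constant $C$,

$$
E=\alpha^2Y-\beta^2X+N^2Z+4XY+C. \tag{13}
$$

As $t\to0$, the matrix $M^{-1}$ stays bounded while $\phi$ and $m\phi'$ tend to $0$. So $\psi$ and $R$ tend to $0$, and by (7) so does $m\psi'$. Hence $H$, $H'=-Nfg$ and $E$ all tend to $0$. This gives $C=0$, and it also gives $\sigma(0)=d_2$ and $\sigma'(0)=d_1$.

Substituting (13) into (12) and using $H^2-H'Z=XY$ yields (2).

### Step 4. The standard form

Write $s=\sigma'=H'-N^2/4$ and $c=\nu_1\nu_2=(\beta^2-\alpha^2)/4$. We have $t\sigma'-\sigma=X-d_2$ and $2d_2=N^2/4+c$. So the second expression in braces in (1) is

$$
2sX-H'(s+c).
$$

Since $\nu_1-\nu_2=\alpha$, the right side of (1) is $H'^2\bigl[(s+c)^2+\alpha^2s\bigr]$. Using $Y=X-H'$ and then (2),

$$
\begin{aligned}
&H'^2\bigl[(s+c)^2+\alpha^2s\bigr]-\bigl[2sX-H'(s+c)\bigr]^2\\
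&\qquad=s\bigl[-4sX(X-H')+H'(\alpha^2H'+4cX)\bigr]\\
&\qquad=s\bigl[(N^2-4H')XY+H'(\beta^2X-\alpha^2Y)\bigr]\\
&\qquad=s\,(mH'')^2 .
\end{aligned}
$$

This is (1). ∎

## 4. The boundary case $A+B=0$

Here $A>0$. For fixed $t\in(0,1)$, the determinant $D$ and its $t$-derivatives are polynomials in $B$, and $D(t)>0$ at $B=-A$. Letting $B\downarrow-A$ in (1) and (2) proves both equations in this case. This completes the proof of the theorem. ∎

The initial values, however, are different. The substitution $x=ty$ gives

$$
D(t)=A^n\,t^{n(n+\alpha)}\det\left(\int_0^1y^{j+k+\alpha}(1-ty)^\beta\,dy\right)_{j,k=0}^{n-1}.
$$

The last determinant is analytic and nonzero near $t=0$. So $H$ is analytic there, with $H(0)=-n(n+\alpha)$. At $t=0$, equation (2) becomes

$$
\bigl((2n+\alpha)H'(0)-Nn(n+\alpha)\bigr)^2=0 .
$$

Thus, when $A+B=0$,

$$
\sigma(0)=d_2-n(n+\alpha),\qquad \sigma'(0)=d_1+\frac{Nn(n+\alpha)}{2n+\alpha}.
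$$

These values agree with the boundary behaviour given in [7, §1.3].
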